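\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tria}{Tria}
\DeclareMathOperator{\add}{add}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\lten}{\otimes^{\mathbf L}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\begin{center}
{\bf On stratifications of derived module categories\\ of hereditary PI rings and path algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
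\bigskip

\begin{quote}
{\footnotesize {\bf Abstract.} The derived Jordan--H\"older theorem is extended from hereditary artin algebras to a class of hereditary PI rings that contains all hereditary orders and all finitely generated hereditary PI algebras over a field. For the path algebra of any finite quiver, oriented cycles allowed, all stratifications have the same length, and we determine all possible lists of factors. Both results come from a reduction of arbitrary stratifications to chains of idempotent ideals. We also show that the theorem is false for hereditary artinian rings.}
\end{quote}

\section{Introduction}

A recollement cuts the derived module category $\D(A)$ of a ring $A$ into two derived module categories. Repeating this as long as possible produces a \emph{stratification}, whose \emph{factors} are derived simple rings. Angeleri H\"ugel, Koenig and Liu \cite{AKL} proved a Jordan--H\"older theorem in this setting: over a hereditary artin algebra, stratifications are finite and their factors are unique. Here we extend their theorem to hereditary rings that need not be artinian, noetherian or finite over their centre.
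\medskip

{\em {\bf Main Theorem \ref{main}.} Let $A$ be a hereditary PI ring without infinite sets of orthogonal idempotents, whose simple modules have finite length over the centre of $A$. Then every stratification of $\D(A)$ is finite, and any two stratifications have the same factors, up to ordering and Morita equivalence. These factors are skew-fields and maximal orders.}
\medskip

The assumptions hold for every hereditary ring that is a finitely generated module over a noetherian central subring. They hold for every hereditary PI ring that is finitely generated as an algebra over a field or over $\Z$ (see \cite[Chapter 4]{Ro}). They also hold for semiprimary hereditary algebras with finite dimensional simple modules.

The Main Theorem follows from a result that needs no polynomial identity. For a class of hereditary algebras that we call Lewin algebras, every stratification has the same factors as one given by a chain of idempotent ideals (Theorem \ref{reduction}). Path algebras belong to this class, and we obtain a complete answer for them.
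\medskip

{\em {\bf Theorem \ref{quivers}.} Let $k$ be a field and $Q$ any quiver with $n$ vertices. Every stratification of $\D(kQ)$ has exactly $n$ factors, each Morita equivalent to a free algebra. The lists of factors that occur are precisely those obtained by deleting the vertices of $Q$ one at a time.}
\medskip

One would like the Jordan--H\"older theorem to hold for all hereditary rings, or at least for all artinian ones. It does not. We construct hereditary two-sided artinian PI rings with two simple modules for which, respectively, the factors, the finite length and the finiteness of a stratification depend on the stratification (Theorem \ref{artinian}).
\medskip

After \cite{AKL}, the Jordan--H\"older property was established for finite dimensional piecewise hereditary algebras \cite{AKL2}, for group algebras of finite groups \cite{LY}, for commutative noetherian rings \cite{AKLY} and for derived discrete algebras \cite{Qin}. Chains of arbitrary thick subcategories over acyclic quivers are treated in \cite{HKO}. These results do not cover non-commutative hereditary orders or general quivers with cycles. The first counterexamples to uniqueness, due to Chen and Xi \cite{CX}, are not artinian. The finite dimensional ones in \cite{AKLY,Ka} are not hereditary.

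From \cite{AKL} we take the idea of rearranging a stratification into a chain of universal localizations, and we use the artin case as the base of an induction. The proof in \cite{AKL} relies on counting simple modules and on finitely generated Bongartz complements, and neither is available here. Instead we use a property that Lewin \cite{Le} discovered for free algebras: finitely presented modules contain projective submodules of finite codimension. We show that, outside the artin case, it allows a localization at a non-projective exceptional module to be moved past a localization at a suitable projective module.
\medskip

Section \ref{sprel} collects background, and Section \ref{sflags} explains how to rearrange stratifications. Section \ref{slewin} introduces Lewin algebras and describes their localizations. The positive results are proved in Section \ref{sproof}. The counterexamples are in Section \ref{sfail}.

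\section{Recollements, universal localizations and triangular rings}\label{sprel}

Rings have a unit, modules are right modules, and \emph{hereditary} means left and right hereditary. Algebras are taken over a commutative ring $K$. A $K$-module is \emph{$K$-finite} if it has finite length, and a submodule is \emph{cofinite} if the quotient is $K$-finite. A $K$-finite algebra is an artin algebra.

In $\D(A)=\D(\text{Mod-}A)$ we write $\Hom^*(X,Y)=\bigoplus_n\Hom(X,Y[n])$ and $X^\perp=\{Y\mid \Hom^*(X,Y)=0\}$. The localizing subcategory generated by $X$ is $\Tria X$. The object $X$ is \emph{exceptional} if $\Hom^*(X,X)=\End X$. Two objects $X,Y$ are \emph{semi-orthogonal} if $\Hom^*(X,Y)=0$ or $\Hom^*(Y,X)=0$.

\subsection{Stratifications}
Recollements are understood as in \cite{BBD,AKL}. A recollement of $\D(A)$ by $\D(B)$ and $\D(C)$ includes full embeddings $i_*\colon\D(B)\to\D(A)$ and $j_!\colon\D(C)\to\D(A)$. The object $X=j_!(C)$ is compact and exceptional, and the images of $j_!$ and $i_*$ are $\Tria X$ and $X^\perp$. The recollement is \emph{non-trivial} if $B\ne0\ne C$. A non-zero ring with no non-trivial recollement is \emph{derived simple}.

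A \emph{partial stratification} is a finite binary tree of iterated non-trivial recollements. Its \emph{factors} are the rings at the leaves, and its \emph{length} is their number. A \emph{stratification} is such a tree, possibly infinite, all of whose leaves are derived simple.

\begin{thm}[{\cite[Theorem 5.1]{AKL}}]\label{akl}
Let $A$ be a hereditary artin algebra. The factors of any stratification of $\D(A)$ are, up to derived equivalence, the endomorphism rings of the non-isomorphic simple $A$-modules.
\end{thm}

\subsection{Universal localization}\label{uloc}
Let $A$ be hereditary. Every complex is the direct sum of its shifted cohomology modules, and the compact objects are the finite sums of shifts of finitely presented modules. For compact $X$, let $A\to A_X$ be the universal localization at the cohomology of $X$. We use the following facts, see \cite[Chapter 4]{Sc}, \cite{KS} and \cite[Section 2]{AKL}.

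The map $A\to A_X$ is a homological epimorphism, $A_X$ is hereditary, and restriction identifies $\D(A_X)$ with $X^\perp$. The left adjoint $L_X=-\lten_AA_X$ of restriction has kernel $\Tria X$, and the cone of $Y\to L_XY$ lies in $\Tria X$. For compact $Y$ we have $(A_X)_{L_XY}=A_{X\oplus Y}$. For a finitely generated projective module $P$ we have $A_P=A/\tau_P(A)$, where the trace $\tau_P(A)$ is an idempotent ideal.

If $X$ is also exceptional, then $\Tria X\simeq\D(\End X)$ by \cite{Ke}. So $\D(A)$ is a recollement of $\D(A_X)$ and $\D(\End X)$.

For any compact $X$, the compact objects of $\Tria X$ are compact in $\D(A)$. If $Y$ is compact in $\D(A_X)$, then $Y\oplus Y[1]\cong L_XY'$ for a compact $Y'\in\D(A)$. Both statements are in \cite[Theorem 2.1]{Ne}.

\subsection{Triangular rings}\label{tri}
A ring $A$ is \emph{triangular with diagonal} $R_1,\dots,R_s$ if $1=f_1+\dots+f_s$ for orthogonal idempotents with $R_i=f_iAf_i$ and $f_jAf_i=0$ for $i<j$. Then $\n=\sum_{i<j}f_iAf_j$ is a nilpotent ideal and $A/\n=\prod R_i$. By reduction modulo $\n$, every finitely generated projective module has the form $\bigoplus P_i$ with $P_i\in\add f_iA$. For $s=2$, it is well known that $\D(A)$ is a recollement of $\D(R_2)$ and $\D(R_1)$.

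Let $A$ be hereditary. Then so are $A/I$, for an idempotent ideal $I$, and $\End P$, for a finitely generated projective module $P$. Since submodules of projective modules are projective, we have:
\begin{equation}\label{inj}
\begin{gathered}\text{a non-zero map from an indecomposable projective module}\\ \text{to a projective module is injective.}\end{gathered}
\end{equation}
Suppose that $A=E_1\oplus\dots\oplus E_n$ with all $E_i$ indecomposable. By \eqref{inj}, the relation $\Hom(E_i,E_j)\neq0$ is a preorder. Collecting the $E_i$ into its equivalence classes makes $A$ triangular. The diagonal rings are prime, again by \eqref{inj}, and we call them the \emph{prime components} of $A$. This decomposition is due to Gordon and Small \cite{GS}.

\subsection{Exceptional modules}
We need a lemma of Happel and Ringel \cite[4.1, 4.2]{HR} for modules of possibly infinite length. Their proof applies, and we recall it.

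\begin{lem}\label{hr}
Let $T$ be an exceptional module over a hereditary algebra, with $\End T$ being $K$-finite. Then the non-isomorphic indecomposable summands $T_i$ of $T$ have skew-fields as endomorphism rings, and they can be ordered so that $\Hom(T_j,T_i)=0$ for $i<j$.
\end{lem}

\begin{proof}
The rings $\End T_i$ are local with nilpotent radical. Let $f\colon T_i\to T_j$ have image $J\ne0$. Since $\Ext^2$ vanishes, $0\to J\to T_j\to T_j/J\to0$ is the pushout of some sequence $0\to T_i\to E\to T_j/J\to0$. The resulting sequence $0\to T_i\to J\oplus E\to T_j\to0$ splits. So $T_i\to J$ or $T_i\to E$ is a split monomorphism. In the first case $f$ is injective. In the second case $J$ is a summand of $T_j$, so $f$ is surjective.

In particular $\End T_i$ has no non-zero nilpotent elements and is a skew-field. Consider a cycle of non-zero non-isomorphisms between the $T_i$. A surjection cannot be followed by an injection, because the composite would be non-zero and neither injective nor surjective. So all maps in the cycle are injective or all are surjective. Their composite is a non-zero non-invertible endomorphism. Hence there is no such cycle.
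\end{proof}

\section{Rearranging stratifications}\label{sflags}

In this section $A$ is any hereditary ring.

\begin{defn}
A \emph{flag} of $A$ is a sequence $(X_1,\dots,X_m)$ such that, with $A_0=A$, each $X_i$ is a non-zero compact exceptional object of $\D(A_{i-1})$ and $A_i=(A_{i-1})_{X_i}$. Its \emph{factors} are the rings $\End X_i$, and it \emph{ends in} $A_m$. It is \emph{complete} if $A_m=0$, \emph{elementary} if all $X_i$ are indecomposable modules, and \emph{standard} if all $X_i$ are indecomposable projective modules.
\end{defn}

A standard flag gives a strictly increasing chain of idempotent ideals, namely the kernels of the maps $A\to A_i$. By \ref{uloc}, a complete flag gives a partial stratification with the same factors. The converse is a form of the rearrangement in \cite[Proposition 3.1]{AKL}.

\begin{lem}\label{toflag}
Let $X\in\D(A)$ be non-zero, compact and exceptional. Every partial stratification of $\D(\End X)$ has the same factors as a flag of $A$ ending in $A_X$. In particular, every partial stratification of $\D(A)$ has the same factors as a complete flag.
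\end{lem}

\begin{proof}
We use induction on the length. For length one take the flag $(X)$. Otherwise the tree starts with a recollement of $\Tria X\simeq\D(\End X)$ by $\D(C'')$ and $\D(C')$. The object $X'=j_!(C')$ is compact and exceptional in $\D(A)$. The image of $i_*$ is
\[\Tria X\cap X'^\perp=L_{X'}(\Tria X)=\Tria(L_{X'}X)\subseteq\D(A_{X'}).\]
The exceptional object $X''=i_*(C'')$ is a compact generator of this category. As $L_{X'}X$ is compact in $\D(A_{X'})$, so is $X''$, and $(A_{X'})_{X''}=A_{X'\oplus X}=A_X$. Apply the induction hypothesis to $X'$ and to $X''$, and concatenate the two flags.
\end{proof}

The next two lemmas allow us to change the order of the steps in a flag.

\begin{lem}\label{exchange}
If $X,Y$ are compact and semi-orthogonal, then $L_X$ induces an isomorphism $\Hom^*(Y,Y)\cong\Hom^*(L_XY,L_XY)$.
\end{lem}

\begin{proof}
If $\Hom^*(X,Y)=0$, then $Y\cong L_XY$. If $\Hom^*(Y,X)=0$, then $\Hom^*(Y,-)$ vanishes on $\Tria X$, because $Y$ is compact. Hence $\Hom^*(Y,Y)\cong\Hom^*(Y,L_XY)\cong\Hom^*(L_XY,L_XY)$.
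\end{proof}

\begin{lem}\label{shuffle}
Let $A$ be triangular with diagonal $R_1,\dots,R_s$. The complete standard flags of $A$ are obtained by choosing a complete standard flag of each $R_i$ and interleaving them in an arbitrary way. The factors are preserved.
\end{lem}

\begin{proof}
The indecomposable finitely generated projective $A$-modules are the modules $P=P'\otimes_{R_t}f_tA$, where $P'$ is such a module over some $R_t$. Here $\End P\cong\End P'$. The ideal $f_i\tau_P(A)f_i$ of $R_i$ is spanned by the composites $f_iA\to P\to f_iA$. It is zero for $i\ne t$ and equals $\tau_{P'}(R_t)$ for $i=t$. So $A_P$ is triangular, with $R_t$ replaced by $(R_t)_{P'}$ and the other diagonal rings unchanged. Now iterate.
\end{proof}

\section{Lewin algebras and their localizations}\label{slewin}

\begin{defn}
A \emph{section} of a hereditary algebra $A$ is an algebra $\End_{A/I}(P)$, where $I$ is an idempotent ideal and $P$ is a finitely generated projective $A/I$-module. We call $A$ a \emph{Lewin algebra} if every section $R$ satisfies the following conditions.
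\begin{enumerate}
\item[(L1)] $R$ has only finitely many idempotent ideals and no infinite set of orthogonal idempotents.
\item[(L2)] Every finitely presented $R$-module has cofinite projective submodules, and their intersection is zero.
\end{enumerate}
\end{defn}

An idempotent ideal is determined by its image modulo a nilpotent ideal $\n$, since $I+\n=J+\n$ and $\n^r=0$ imply $I=I^r\subseteq J$. It follows that $K$-finite hereditary algebras are Lewin algebras. Further examples appear in Section \ref{sproof}.

A \emph{bound} module is a finitely presented module $T$ with $\Hom(T,A)=0$. For free algebras, part (2) of the next lemma is well known, see \cite[Section 5.8]{Co}.

\begin{lem}\label{basic}
Let $A$ be a Lewin algebra.
\begin{enumerate}
\item Every section of $A$ is a Lewin algebra.
\item If $T$ is bound and $Y$ is finitely presented, then $\Hom(T,Y)$ is $K$-finite.
\item Every finitely presented module is a finite direct sum of indecomposable modules, each projective or bound.
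\item The standard flags of $A$ have bounded length, and complete ones exist.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A section has the form $eRe$ with $R$ a matrix ring over some $A/I$. For an idempotent ideal $J$ of $eRe$, the ideal $RJR$ is idempotent and $eRe/J=e(R/RJR)e$. Idempotent ideals of $A/I$ have idempotent preimages in $A$. Thus sections of sections are sections.

(2) If $Y'\subseteq Y$ is cofinite and projective, then $\Hom(T,Y')=0$. So $\Hom(T,Y)$ embeds in the $K$-finite module $\Hom(T,Y/Y')$.

(3) By (L1), each $A^r$ has both chain conditions on direct summands. If $Y$ is not bound, it has a non-zero projective summand. Projective summands of a module with $r$ generators split off $A^r$, so after finitely many steps we reach a bound module. The projective part decomposes finitely by the chain conditions, and the bound part by (2).

(4) This follows from (L1), (1) and (3).
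\end{proof}

\begin{prop}\label{glue}
A hereditary triangular algebra whose diagonal consists of Lewin algebras is a Lewin algebra.
\end{prop}

\begin{proof}
By induction we may assume $A=\left(\begin{smallmatrix}R&M\\0&S\end{smallmatrix}\right)$, with $R=eAe$ and $S=fAf$. By \ref{tri}, each section of $A$ is triangular, with a section of $R$ and a section of $S$ on the diagonal. So it suffices to check (L1) and (L2) for $A$ itself. Condition (L1) holds because it holds modulo the nilpotent ideal $M$.

We need two properties of $M$. First, $M$ is a left ideal of $A$, so it is projective over $A$ and hence as a left $R$-module. Second, $V\otimes_RM$ is a projective $S$-module for every $R$-module $V$. Indeed, write $V=F/G$ with $F$ free. Then $H=G\oplus(F\otimes_RM)$ is a submodule of $F\otimes_ReA$, so it is projective, and $H\otimes_AS=V\otimes_RM$.

Let $Y$ be finitely presented. Tensoring it with $0\to eA\to A\to S\to0$ gives an exact sequence
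\[0\to N\to Ye\otimes_ReA\xrightarrow{\ \mu\ }Y\to Y\otimes_AS\to0.\]
Here $N=\Tor_1^A(Y,S)$ is the kernel of a map between finitely generated projective $S$-modules, so it is finitely generated projective.

Let $U$ run through the cofinite projective submodules of the finitely presented $R$-module $Ye$. As $eA$ is a projective left $R$-module, the $U\otimes_ReA$ form a downward directed family of projective submodules of $Ye\otimes_ReA$ with zero intersection. The module $N\cap(U\otimes_ReA)$ is the kernel of a map from $N$ to the projective module $(Ye/U)\otimes_RM$, so it is a summand of $N$. By the chain condition on summands, it is zero for all sufficiently small $U$. For these $U$, the submodules $Y_U=\mu(U\otimes_ReA)$ of $Y$ are projective, and they have zero intersection.

Fix such a $U$ and put $W=(Y/Y_U)f$. This is a cofinite submodule of $Y/Y_U$, and there is an exact sequence of $S$-modules
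\[0\to N\to(Ye/U)\otimes_RM\to W\to Y\otimes_AS\to0.\]
By the horseshoe lemma, $W$ is the quotient of a projective $S$-module by a finitely generated submodule. So it embeds in the direct sum of a finitely presented and a free $S$-module. By (L2) for $S$, the module $W$ therefore has cofinite projective submodules with zero intersection. They are projective over $A$ too, since $S=fA$. Their preimages in $Y$ are cofinite and projective, with intersection $Y_U$. This proves (L2).
\end{proof}

We now come to the central step. The localization $A_X$ below need not be finitely generated as an $A$-module. We split it into two parts, and represent one of them by a compact object right perpendicular to $X$ and the other by a compact object left perpendicular to $X$.

\begin{prop}\label{key}
Let $A$ be a Lewin algebra and $X$ an indecomposable bound exceptional module. Put $B=A_X$ and $L=L_X$.
\begin{enumerate}
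\item $B$ is a Lewin algebra.
\item If $A$ is not $K$-finite, then $B$ has a prime component $fBf\neq0$ with the following property. Every indecomposable module in $\add fB$ is isomorphic to $LP$ for an indecomposable finitely generated projective $A$-module $P$ semi-orthogonal to $X$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemmas \ref{basic} and \ref{hr}, $\Delta=\End X$ is a skew-field. Decompose $A$ into indecomposable projective modules $P$. Let $P^-$ be the sum of those for which $\Hom(P,X)$ is $K$-finite, and $P^+$ the sum of the others.
\smallskip

\emph{First step: $\Ext^1(X,P^+)$ is $K$-finite and $\Hom(P^-,P^+)=0$.}
Choose a cofinite projective submodule $X'\subseteq X$, and let $P$ be one of the summands of $P^+$. Then $\Hom(P,X')$ is not $K$-finite. In particular it is non-zero, so $P$ embeds in $X$ by \eqref{inj}. The exact sequence
\[\Hom(X,X/P)\to\Ext^1(X,P)\to\Ext^1(X,X)=0\]
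and Lemma \ref{basic}(2) give the first claim. If $P'$ is indecomposable projective and $P'\to P$ is non-zero, then $\Hom(P,X')\to\Hom(P',X')$ is injective by \eqref{inj}. So $P'$ is not a summand of $P^-$.
\smallskip

\emph{Second step: a decomposition of $B$.}
The $\Delta$-spaces $\Ext^1(X,P^+)$ and $\Hom(P^-,X)$ have finite dimensions $a$ and $b$. Choosing bases gives an exact sequence and a triangle
\[0\to P^+\to Z^+\to X^a\to0,\qquad Z^-\to P^-\xrightarrow{\ g\ }X^b\to Z^-[1].\]
Since $X$ is exceptional and $\Hom(X,P^+)=0$, we have
\[\Hom^*(X,Z^+)=0=\Hom^*(Z^-,X).\]
By Lemma \ref{exchange}, $L$ is fully faithful on $\add Z^+$ and on $\add Z^-$. Moreover $LZ^\pm\cong LP^\pm$, so $B\cong LZ^+\oplus LZ^-$.

We have $Z^-\cong\ker g\oplus(\operatorname{coker}g)[-1]$, where $\ker g$ is projective and $\operatorname{coker}g$ is bound. Decompose $Z^+$ and $Z^-$ into finitely many indecomposable objects $Z_i$. Each $Z_i$ is a projective module or a shift of a bound module. Then $B$ is the direct sum of the indecomposable projective modules $E_i=LZ_i$, and:
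\begin{enumerate}
\item[(i)] If $Z_i$ is not projective, then $\End E_i\cong\End Z_i$ is $K$-finite.
\item[(ii)] $\Hom_B(LZ^-,LZ^+)\cong\Hom_A(P^-,Z^+)$ is $K$-finite, by the first step.
\end{enumerate}

\emph{Third step: the prime components of $B$.}
Let $E_i,E_j,E_k,E_l$ belong to the same prime component $R$. By \eqref{inj}, composition with non-zero maps $E_i\to E_k$ and $E_l\to E_j$ embeds $\Hom(E_k,E_l)$ in $\Hom(E_i,E_j)$. So if $R$ is not $K$-finite, then none of these $K$-modules is $K$-finite. In that case all $Z_i$ belonging to $R$ are projective by (i), and by (ii) they all come from $Z^+$ or all come from $Z^-$. Their sum $P_R$ is then a projective $A$-module semi-orthogonal to $X$, and $R\cong\End_AP_R$.

Thus each prime component of $B$ is $K$-finite or a section of $A$. Proposition \ref{glue} yields (1).
\smallskip

\emph{Fourth step: proof of (2).}
We claim that some $Z_i$ is projective. If $P^+\ne0$, then $\Hom(Z^+,X)$ maps onto $\Hom(P^+,X)$, which is not $K$-finite. So $Z^+$ is not bound. If $P^+=0$, then $X=\Hom(A,X)$ is $K$-finite while $P^-=A$ is not. So $\ker g\ne0$. This proves the claim.

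Let $R=fBf$ be the component containing $E_i$ for such an index $i$. If $R$ is $K$-finite, it is simple artinian, and $E_i$ is the only indecomposable module in $\add fB$. Otherwise $L$ induces an equivalence $\add P_R\to\add fB$. In both cases (2) follows.
\end{proof}

Together with Lemma \ref{basic}(1), this shows that all rings along an elementary flag of a Lewin algebra are Lewin algebras.

\begin{cor}\label{refine}
Let $A$ be a Lewin algebra and $X\in\D(A)$ non-zero, compact and exceptional. Then some elementary flag ends in $A_X$. If $\End X$ is derived simple, this flag can be chosen of length one, with factor Morita equivalent to $\End X$.
\end{cor}

\begin{proof}
Write $X=\bigoplus_n(P_n\oplus T_n)[n]$ with $P_n$ projective and $T_n$ bound. We have $\Hom(T_n,P_n)=0$, and there are no non-zero maps from higher to lower shifts of modules. Applying Lemma \ref{hr} to each $T_n$, we obtain $X=Y_1\oplus\dots\oplus Y_s$ with $\Hom(Y_j,Y_i)=0$ for $i<j$, where each $Y_i\neq0$ is a shift of a projective module or a sum of copies of one indecomposable object. Since $X$ is exceptional, even $\Hom^*(Y_j,Y_i)=0$ for $i<j$.

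By Lemma \ref{exchange}, the decomposition $L_{Y_1}Y_2\oplus\dots\oplus L_{Y_1}Y_s$ has the same properties. By induction we may thus assume $s=1$. A sum of copies of one indecomposable object gives a flag of length one. For a projective module $P$, localize at an indecomposable summand, then at an indecomposable summand of the image of $P$, and so on. By Lemma \ref{basic}(4) this stops, and the flag ends in $A_P$.

Suppose that $C=\End X$ is derived simple. As $C$ is triangular with diagonal rings $\End Y_i$, we have $s=1$. Only the case $X=P[n]$ with $P$ projective remains. Let $e\in C$ be the projection onto an indecomposable summand $P'$. The ring $C$ is hereditary, so $\D(C)$ is a recollement of $\D(C/CeC)$ and $\D(eCe)$. Hence $CeC=C$. So $\add P=\add P'$, and $(P')$ is the required flag.
\end{proof}

\section{Jordan--H\"older theorems for hereditary PI rings and path algebras}\label{sproof}

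\subsection{Reduction to idempotent ideals}

\begin{prop}\label{straighten}
Every complete elementary flag of a Lewin algebra $A$ has the same factors as some complete standard flag, up to ordering and isomorphism.
\end{prop}

\begin{proof}
We use induction on the length $m$ of the flag $(X_1,\dots,X_m)$, for all Lewin algebras at once. The case $m=0$ is trivial.

Suppose that $A$ is $K$-finite. All rings along an elementary flag are then artin algebras \cite[Proposition 2.6]{AKL}, so the factors are skew-fields. Hence every complete elementary flag gives a stratification. Derived equivalent skew-fields are isomorphic, so the claim follows from Theorem \ref{akl}.

Suppose that $A$ is not $K$-finite, and put $B=A_{X_1}$. By induction we may assume that $(X_2,\dots,X_m)$ is a standard flag of $B$. If $X_1$ is projective, we are done. Otherwise $X_1$ is bound. Take the component $fBf$ from Proposition \ref{key}(2). By Lemma \ref{shuffle}, we may reorder the standard flag of $B$ so that it starts in this component. Then $X_2\cong L_{X_1}P$ for an indecomposable projective $A$-module $P$ semi-orthogonal to $X_1$.

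Now apply Lemma \ref{exchange} twice. It gives $\End X_2\cong\End P$, and it shows that $L_PX_1$ is exceptional with endomorphism ring $\End X_1$. In particular, $L_PX_1$ is a shift of an indecomposable module $X_1'$. Moreover,
\[(A_P)_{X_1'}=A_{P\oplus X_1}=B_{X_2}.\]
So $(P,X_1',X_3,\dots,X_m)$ is a complete elementary flag with the same factors as before. Apply the induction hypothesis to the flag $(X_1',X_3,\dots,X_m)$ of $A_P$.
\end{proof}

\begin{thm}\label{reduction}
Let $A$ be a Lewin algebra. Then every stratification of $\D(A)$ is finite. Up to ordering and Morita equivalence, the following three sets of lists of rings coincide:
\begin{enumerate}
\item the lists of factors of the stratifications of $\D(A)$;
\item the lists of factors of those complete standard flags of $A$ whose factors are derived simple;
\item the lists obtained by joining the factors of one stratification for each prime component of $A$.
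\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{toflag} and Corollary \ref{refine}, a partial stratification of length $m$ gives a complete elementary flag of length at least $m$. By Proposition \ref{straighten} and Lemma \ref{basic}(4), $m$ is bounded. So all stratifications are finite.

If we start from a stratification, then by Corollary \ref{refine} the elementary flag can be chosen with the same factors up to Morita equivalence. Proposition \ref{straighten} shows that the lists in (1) occur in (2). Conversely, a flag as in (2) gives a stratification. The prime components are Lewin algebras, so (1) and (2) agree for them as well. Lemma \ref{shuffle} now identifies (2) with (3).
\end{proof}

\subsection{Hereditary PI rings}
By Robson and Small \cite{RS}, a prime hereditary PI ring $R$ is simple artinian, or else its centre $Z$ is a Dedekind domain that is not a field and $R$ is a hereditary $Z$-order in a central simple algebra.

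For such an order we use the structure theory in \cite[39.14 and Section 40]{Re}. For each maximal ideal $\p$ of $Z$, there are finitely many simple $R$-modules annihilated by $\p$, say $t_\p$. They all have the same endomorphism ring $\Delta_\p$. We have $t_\p=1$ if and only if $R_\p$ is maximal, and this holds for almost all $\p$. If $t_\p>1$, then the annihilator of each of these simple modules is idempotent. Finally, maximal $Z$-orders in central simple algebras of the same Brauer class are Morita equivalent \cite[21.7]{Re}.

\begin{thm}\label{main}
Let $A$ be a hereditary PI ring without infinite sets of orthogonal idempotents, whose simple modules have finite length over the centre of $A$. Then every stratification of $\D(A)$ is finite. Up to ordering and Morita equivalence, its factors are:
\begin{enumerate}
\item for each simple artinian prime component $M_r(\Delta)$, the skew-field $\Delta$;
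\item for each other prime component $R$, one maximal order containing $R$, and $t_\p-1$ copies of $\Delta_\p$ for each maximal ideal $\p$ of the centre of $R$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $K$ be the centre of $A$. By assumption $A$ is a finite sum of indecomposable projective modules, so its prime components are defined. They are factor rings of $A$, hence prime hereditary PI rings with $K$-finite simple modules. The simple artinian ones are $K$-finite and derived simple. Let $R$ be one of the others, with centre $Z$.

We check that $R$ is a Lewin algebra. Its finitely generated $Z$-torsion modules, and in particular its proper factor rings, are $K$-finite. So a section of $R$ is $K$-finite or is again a hereditary $Z$-order with $K$-finite simple modules. It therefore suffices to check (L1) and (L2) for $R$.

A finitely generated module $Y$ is the sum of a projective module and a torsion module $T$. The submodules $Yz$, with $0\ne z\in Z$ and $Tz=0$, are cofinite and projective, and they have zero intersection. This is (L2).

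The ring $R$ is noetherian, so it has no infinite set of orthogonal idempotents. If non-zero idempotent ideals $I,J$ annihilate the same simple modules, then a power of $J$ annihilates the finite length module $R/I$. So $J\subseteq I$, and by symmetry $I=J$. By Nakayama's lemma, $I$ cannot annihilate all simple modules at a given $\p$. Thus it annihilates simple modules only at the finitely many $\p$ with $t_\p>1$. This gives (L1).

By Proposition \ref{glue}, $A$ is a Lewin algebra. By Theorem \ref{reduction}, it remains to compute the factors of a complete standard flag $(P_1,\dots,P_m)$ of $R$ with derived simple factors. The hereditary $Z$-order $\Gamma=\End P_1$ has no idempotent ideal other than $0$ and $\Gamma$. Indeed, such an ideal is a finitely generated projective module equal to its own trace, so it would give a non-trivial recollement. Hence $\Gamma$ is maximal, and it is Morita equivalent to every maximal order containing $R$.

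The simple $\Gamma$-modules correspond to the simple $R$-modules $S$ with $\Hom(P_1,S)\ne0$. So there is exactly one such $S$ for each $\p$. The other $t_\p-1$ simple modules at each $\p$ are precisely the simple modules of the artin algebra $R/\tau_{P_1}(R)$. By Theorem \ref{akl}, their endomorphism rings are the remaining factors.
\end{proof}

For an artin algebra all prime components are simple artinian, and the list is that of Theorem \ref{akl}.

\subsection{Path algebras}
Let $K=k$ be a field and $Q$ a quiver with $n$ vertices and any set of arrows. Paths are composed from left to right. For an ordering $\pi=(v_1,\dots,v_n)$ of the vertices, let $r_i(\pi)$ be the cardinal number of non-trivial paths from $v_i$ to $v_i$ that have no interior vertex among $v_1,\dots,v_i$. We write $k\langle r\rangle$ for the free algebra of rank $r$, so that $k\langle0\rangle=k$.

\begin{thm}\label{quivers}
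Every stratification of $\D(kQ)$ has length $n$. Up to ordering and Morita equivalence, the lists of factors that occur are exactly
\[k\langle r_1(\pi)\rangle,\ \dots,\ k\langle r_n(\pi)\rangle,\]
where $\pi$ runs through the orderings of the vertices. The factors are unique up to ordering and derived equivalence if and only if the multiset $\{r_1(\pi),\dots,r_n(\pi)\}$ does not depend on $\pi$.
\end{thm}

\begin{proof}
We show that $A=kQ$ is a Lewin algebra. The argument for (L2) is the Schreier technique of \cite{Le}; for path algebras compare \cite{AB}.

Let $F$ be a finite direct sum of modules $e_vA$. Call the elements of its basis of paths \emph{words}. Well-order the arrows, and order the words by length, then by summand, then lexicographically. Let $H\subseteq F$ be a submodule. Call a word \emph{leading} if it is the largest word in some non-zero element of $H$. Prolongations of leading words are leading. Call a leading word \emph{minimal} if no proper prefix of it is leading.

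For each minimal word $p$, with end vertex $v$, choose $h_p\in He_v$ with largest word $p$. The elements $h_pw$, where $w$ is a path starting at $v$, have pairwise different largest words, and every leading word occurs. So they form a basis of $H$. Thus $H=\bigoplus h_pA$ with $h_pA\cong e_vA$.

In particular, $A$ is right hereditary, and by symmetry left hereditary. A finitely generated projective module $P$ is a sum of $\dim_k(P/PJ)$ modules $e_vA$, where $J$ is the arrow ideal. So $\End P$ has no infinite set of orthogonal idempotents. An idempotent ideal equals its own trace, so it is generated by a set of vertices.

Let $Y=F/H$ be finitely presented. There are then finitely many minimal words, and the non-leading words form a basis of $Y$. Let $T$ be a finite prefix-closed set of words containing the minimal ones. If a word $q$ is neither leading nor in $T$, then the same holds for its prolongations: a minimal prefix of a prolongation would be a prefix of $q$ or would have $q$ as a prefix. So these words $q$ span a submodule of $F$, and it maps isomorphically onto a cofinite projective submodule of $Y$. As $T$ varies, these submodules of $Y$ have zero intersection.

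Every section of $A$ is Morita equivalent to $e(kQ')e$, for a full subquiver $Q'$ and a sum $e$ of vertices. This is again a path algebra. Its arrows are the non-trivial paths in $Q'$ that have their ends, but no interior vertex, among the vertices in $e$. The properties just proved are Morita invariant, so $A$ is a Lewin algebra.

The complete standard flags of $A$ correspond to the orderings $\pi$, and the $i$-th factor is $k\langle r_i(\pi)\rangle$. Theorem \ref{reduction} for $n=1$ shows that free algebras are derived simple. For general $n$ it now gives the first two assertions.

For the last assertion, we check that derived equivalent free algebras have the same rank. One is the endomorphism ring of a tilting complex over the other, so they are Morita equivalent by Corollary \ref{refine} and Proposition \ref{straighten}. They are domains whose finitely generated projective modules are free, so they are isomorphic. An isomorphism preserves $k$, which consists of zero and the units. So it preserves the rank, which is the transcendence degree over $k$ of the largest commutative factor ring.
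\end{proof}

\section{What fails without the assumptions}\label{sfail}

The first example shows that a polynomial identity is needed, even for finitely generated algebras over a field. The second shows the same for the condition on idempotents.

\begin{ex}
Let $Q$ have a loop $x$ at the vertex $1$ and arrows $a\colon1\to2$ and $b\colon2\to1$. The ordering $(1,2)$ gives the factors $k\langle x,ab\rangle$ and $k$. The ordering $(2,1)$ gives $k\langle ba,bxa,bx^2a,\dots\rangle$ and $k[x]$. By Theorem \ref{quivers}, uniqueness fails for $kQ$.
\end{ex}

\begin{ex}
The ring $A$ of eventually constant sequences in a field $k$ is commutative and hereditary, and its simple modules are one-dimensional. Since $A\cong k\times A$, it has an infinite stratification, as in \cite[Example 6.2]{AKL}.
\end{ex}

The condition on simple modules cannot be dropped either, even for artinian rings.

\begin{thm}\label{artinian}
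There are hereditary two-sided artinian PI rings $\Lambda_1,\Lambda_2,\Lambda_3$, each with two simple modules and a stratification whose two factors are infinite fields, such that
\begin{enumerate}
\item $\D(\Lambda_1)$ also has a stratification of length two with a factor $\F_3$;
\item $\D(\Lambda_2)$ also has a stratification of length three;
\item $\D(\Lambda_3)$ also has an infinite stratification.
\end{enumerate}
\end{thm}

Two known ideas lie behind the construction. One is Ringel's link between bimodules and skew polynomial rings \cite{Ri}. The other is Cozzens' observation that simple modules over such rings can have no self-extensions \cite{Cz}.

Let $F$ be a perfect field of characteristic $3$, with Frobenius automorphism $\sigma$ and absolute Galois group $G$. Put
\[\Lambda=\begin{pmatrix}F&\alpha F\oplus\beta F\\0&F\end{pmatrix},\qquad\lambda\alpha=\alpha\lambda,\quad\lambda\beta=\beta\sigma(\lambda)\quad(\lambda\in F).\]
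This ring is hereditary and two-sided artinian, and it satisfies $[x,y][z,w]=0$. It has a stratification with factors $F,F$. A finitely generated module is a quadruple $V=(V_1,V_2,a,b)$, where $V_1,V_2$ are finite dimensional $F$-spaces, $a\colon V_1\to V_2$ is linear and $b\colon V_1\to V_2$ is $\sigma$-semilinear.

A \emph{wide} subcategory is one closed under kernels, cokernels and extensions. The modules with $a$ and $b$ bijective form a wide subcategory $\mathcal E$. By \cite[Proposition 4.1.1]{Kz}, vector spaces with a bijective $\sigma$-semilinear operator are equivalent to finite dimensional continuous $\F_3$-representations of $G$. Using the operator $a^{-1}b$, we identify $\mathcal E$ with this category of representations. The trivial representation is $X_1=(F,F,1,\sigma)$.

Let $\mathcal S$ consist of the simple objects of $\mathcal E$ and the two modules $N_a=(F,F,0,\sigma)$ and $N_b=(F,F,1,0)$. These are \emph{orthogonal bricks}: their endomorphism rings are skew-fields, and there are no non-zero maps between different ones. The modules filtered by a set of orthogonal bricks form a wide subcategory with these bricks as simple objects \cite[1.2]{Ri}. Both $N_a$ and $N_b$ have non-split self-extensions, obtained by replacing the zero map by a nilpotent Jordan block.

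\begin{lem}\label{wide}
Let $\mathcal W$ be a proper wide subcategory of the finitely generated $\Lambda$-modules that contains $X_1$. Then every module in $\mathcal W$ is filtered by $\mathcal S$.
\end{lem}

\begin{proof}
The module $X_1$ is simple in $\mathcal W$, as otherwise $\mathcal W$ contains both simple $\Lambda$-modules. Let $V$ be another simple object of $\mathcal W$, and put $d_i=\dim V_i$. Then both groups
\[\Hom(X_1,V)=\{v\in V_1\mid bv=av\},\qquad\Hom(V,X_1)=\{\varphi\in V_2^*\mid\varphi b=\sigma\varphi a\}\]
vanish. In coordinates, they are the kernels of maps $F^{d_1}\to F^{d_2}$ and $F^{d_2}\to F^{d_1}$ given by matrices over the skew polynomial ring $F[\sigma]$. Over this principal ideal domain, a matrix with more columns than rows acquires a zero column after invertible column operations. Hence $d_1=d_2$.

Suppose that $a$ is not bijective. Choose $v\ne0$ and $\varphi\ne0$ with $av=0$ and $\varphi a=0$. Then $bv\ne0$ and $\varphi b\ne0$. So $v$ generates a submodule isomorphic to $N_a$, and $(\sigma^{-1}\varphi b,\varphi)$ is a surjection $V\to N_a$. The composite $V\to N_a\to V$ is non-zero, hence invertible, and so $V\cong N_a$. In the same way, $V\cong N_b$ if $b$ is not bijective. In all other cases $V\in\mathcal E$.
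\end{proof}

\begin{lem}\label{simple}
Let $X_1,\dots,X_m$ be non-isomorphic simple objects of $\mathcal E$, with $X_1$ trivial and all $\Ext^1(X_i,X_j)=0$. Suppose that $\Ext^1(X_1,S)\ne0\ne\Ext^1(S,X_1)$ for every other simple object $S$ of $\mathcal E$. Put $X=\bigoplus X_i$. Then $B=\Lambda_X$ is derived simple.
\end{lem}

\begin{proof}
Write $L=L_X$, and let $S,S'\in\mathcal S\setminus\{X_1,\dots,X_m\}$. The objects of $\Tria X$ are sums of shifts of the $X_i$, and $\Hom^*(X,S)$ lies in degree one. So there is an exact sequence
\[0\to S\to LS\to U_S\to0,\]
where $U_S$ is a direct sum of copies of the $X_i$, in which $X_i$ occurs if and only if $\Ext^1(X_i,S)\ne0$. By adjunction, $\Hom_B(LS',LS)\cong\Hom(S',S)$, and there is an exact sequence
\[0\to\Ext^1(S,S)\to\Ext^1_B(LS,LS)\to\Ext^1(S,U_S)\to0.\]
Thus the modules $LS$ are orthogonal bricks, and each has non-split self-extensions. In particular $B\ne0$. Let $\mathcal F$ be the wide subcategory of $B$-modules filtered by them.

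No non-zero $H\in\mathcal F$ is exceptional. To see this, choose a simple subobject $T$ of $H$ in $\mathcal F$, and let $U$ be the largest subobject of $H$ filtered by $T$. Since $B$ is hereditary and $\Hom(T,H/U)=0$, we have
\[\Ext^1(H,H)\twoheadrightarrow\Ext^1(T,H)\supseteq\Ext^1(T,U)\twoheadrightarrow\Ext^1(T,T)\ne0.\]

A non-trivial recollement of $\D(B)$ would give a compact exceptional object $Y\ne0$ with $B_Y\ne0$. Choose a compact $Y'\in\D(\Lambda)$ with $LY'\cong Y\oplus Y[1]$. The finitely generated $\Lambda$-modules $V$ with $V\lten_\Lambda B_Y=0$ form a wide subcategory, because cones of module maps split into their cohomology. It contains $X_1$ and the cohomology of $Y'$, but not $\Lambda$. By Lemma \ref{wide}, the cohomology of $Y'$ is filtered by $\mathcal S$. So the cohomology modules of $Y$ lie in $\mathcal F$. They are exceptional, hence zero, a contradiction.
\end{proof}

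\begin{proof}[Proof of Theorem \ref{artinian}]
Under the assumptions of Lemma \ref{simple}, the complete flag $(X_1,\dots,X_m,B)$ gives a stratification of length $m+1$ with first factor $\F_3$.

(1) Take $F$ algebraically closed. Then $G=1$, and the lemma applies with $m=1$.

For (2) and (3) we use a theorem of Lubotzky and van den Dries \cite[Corollary 23.1.2]{FJ}: every projective profinite group is the absolute Galois group of a perfect, pseudo algebraically closed (hence infinite) extension of any given field. A profinite group is projective if its Sylow subgroups are free pro-$\ell$ groups. Let $C=\Z_2$ be the group of $2$-adic integers. Its continuous $\F_3$-representations are semisimple, and there are infinitely many simple ones. Exactly two have dimension one: the trivial character $X_1$ and the sign character $X_2$.

(2) For each simple representation $V$ of $C$ with $\dim V>1$, let $P_V$ be the free pro-$3$ group with Frattini quotient $V$. The surjection $\operatorname{Aut}P_V\to\operatorname{GL}(V)$ has pro-$3$ kernel, so the action of $C$ lifts to $P_V$. Let $P$ be the inverse limit of the free pro-$3$ products of finitely many $P_V$, and put $G=P\rtimes C$. Its Sylow subgroups $P$ and $C$ are free, so $G$ is projective.

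The simple representations $S$ of $G$ are those of $C$, and
\[H^1(G,S)=\bigoplus_V\Hom_C(V,S)\]
is non-zero exactly when $\dim S>1$. Since $\Ext^1(S,S')=H^1(G,S^*\otimes S')$, Lemma \ref{simple} applies to $X_1,X_2$.

(3) Take $G=C$. The simple objects $X_1,X_2,\dots$ of $\mathcal E$ are exceptional, their endomorphism rings are finite fields, and $\Hom^*(X_i,X_j)=0$ for $i\ne j$. So $(X_1,\dots,X_m)$ is a flag for every $m$, and these flags form an infinite stratification.
\end{proof}

\end{document}
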